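\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp $l^p\to l^q$ estimates on lattices]{Sharp $l^p\to l^q$ estimates for the wave equation on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time size of the $l^p\to l^q$ norm of the wave propagator $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ on $\Z^d$, for every $d\ge2$ and all $1\le p\le q\le\infty$. The upper and lower bounds agree up to constants, logarithmic factors included. The single case $(p,q)=(1,\infty)$ is the dispersive estimate of Schultz, Bi--Cheng--Hua and You--Zhan. We also show that the logarithm in the dispersive estimate on $\Z^4$ causes no loss in the Strichartz estimates, and we find their exact range.
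\end{abstract}

\maketitle

\section{Introduction}

The simplest model of a vibrating crystal is the discrete wave equation
\begin{equation}\label{DW}
\partial_t^2u-\Delta u=0,\qquad u(\cdot,0)=0,\quad \partial_tu(\cdot,0)=f,
\end{equation}
on $\Z^d\times\R$, where $\Delta u(x)=\sum_{|y-x|=1}(u(y)-u(x))$. Its solution is $u(t)=G(t)*f$, with the Green's function
\[
G(x,t)=\frac1{(2\pi)^d}\int_{\T^d}e^{ix\cdot\xi}\,\frac{\sin(t\omega(\xi))}{\omega(\xi)}\,d\xi,\qquad
\omega(\xi)^2=\sum_{j=1}^d(2-2\cos\xi_j).
\]
The large-time behaviour of $G$ is delicate because $\omega$ is singular at the origin and its Hessian degenerates, most strongly at $\xi^*=(\frac\pi2,\dots,\frac\pi2)$.

The decay of $G$ in $l^\infty$ is now known in all dimensions. Schultz \cite{S98} proved that
\begin{equation}\label{Schultz}
\|G(t)\|_\infty\lesssim t^{-2/3}\quad(d=2),\qquad \|G(t)\|_\infty\lesssim t^{-7/6}\quad(d=3).
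\end{equation}
Bi, Cheng and Hua obtained the sharp rates $t^{-3/2}\log t$ for $d=4$ in \cite{BCH4} and $t^{-11/6}$ for $d=5$ in \cite{BCH5}. Recently You and Zhan \cite{YZ} proved the sharp rate $t^{-(2d+1)/6}$ for all $d\ge5$. For the discrete Schr\"odinger and Klein--Gordon equations, see \cite{SK05,BG17,CI21}.

Nonlinear problems call for $l^p\to l^q$ estimates with other exponents. In \cite[Theorem 1.3]{BCH4} these are derived from the $l^\infty$ bound by interpolation. This is wasteful, since $G$ is close to its maximum only on a small set. For one-dimensional chains, Mielke and Patz \cite{MP10} found $l^q$ rates which beat interpolation and change form at $q=4$. In this article we find the exact rate for \eqref{DW} for all exponents and all $d\ge2$.

Write $\|g\|_{p\to q}$ for the norm of $f\mapsto g*f$ from $l^p$ to $l^q$. It is infinite if $p>q$ and $g\neq0$, and it equals $\|g\|_{q'\to p'}$. So nothing is lost in assuming that
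\begin{equation}\label{triangle}
|\beta|\le\alpha\le\tfrac12,\qquad\text{where}\quad \alpha=\tfrac1p-\tfrac12,\quad\beta=\tfrac12-\tfrac1q.
\end{equation}
We set $p_d=\frac{4d}{4d-1}$, $q_d=\frac{4d-6}{d-2}$, and
\begin{gather*}
\gamma_1=d\beta,\qquad \gamma_2=\tfrac16+\left(d-\tfrac23\right)\beta,\qquad \gamma_3=\tfrac13\big(d\alpha+(d+1)\beta\big),\\
\gamma_4=\tfrac13(d\alpha-1)+\left(d-\tfrac23\right)\beta,\qquad\gamma_5=d(\alpha+\beta)-1.
\end{gather*}

\begin{theorem}\label{main}
Let $d\ge2$ and let $(p,q)$ satisfy \eqref{triangle}. For all large $t$,
\[
\|G(t)\|_{p\to q}\asymp t^{-\gamma}(\log t)^{\kappa},\qquad \gamma=\min\{\gamma_1,\dots,\gamma_5\},
\]
with constants depending only on $d,p,q$, where
\[
\kappa=\begin{cases}
1/2,& d=2,\ (p,q)=(1,2);\\
1/4,& d=3,\ (p,q)=(1,4);\quad\text{or}\quad d\ge4,\ 1\le p\le p_d,\ q=4;\\
1/q_d,& d\ge3,\ (p,q)=(1,q_d);\\
1,& d=4,\ (p,q)=(1,\infty);\\
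0,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{remark}
Taking $p=1$ gives all the norms of $G$. For $d\ge3$,
\[
\|G(t)\|_q\asymp\begin{cases}
t^{-\frac d2+\frac dq},&1\le q<4,\\
t^{-\frac{3d-1}6+\frac{3d-2}{3q}},&4<q<q_d,\\
t^{-\frac{2d+1}6+\frac{d+1}{3q}},&q_d<q<\infty.
\end{cases}
\]
On $\Z^4$, for instance, $\|G(t)\|_4\asymp t^{-1}(\log t)^{1/4}$, whereas the bound in \cite{BCH4} is $t^{-3/4+\epsilon}$. For $d\ge4$ the theorem does not follow from the case $p=1$ by interpolation, because the graph of $\gamma$ has a vertex at $(p_d,4)$.
\end{remark}

The exponents $\gamma_1,\dots,\gamma_5$ come, in this order, from nondegenerate frequencies, fold caustics, the point $\xi^*$, and the frequencies $|\xi|\asymp t^{-1/3}$ and $|\xi|\asymp t^{-1}$.

The proof starts from the factorization of You and Zhan \cite{YZ}, which writes the kernel as an integral of products of one-dimensional kernels; see also \cite{Chen,Cheng}. For the $l^\infty$ bound with $d\ge4$ one may take absolute values in this integral. We have to keep its oscillation, and we use it in two ways. First, we bound the measure of the set of velocities at which the integral is large, in the spirit of the work on Tarry's problem in \cite{ACK}. Second, we show that the full decay $t^{-d/2}$ is restored, with the optimal constant, when a neighbourhood of the degenerate hypersurface is removed. This is a damping estimate of the kind studied in \cite{KPV,Gr}. Here it rests on a linear differential equation satisfied by the critical values of a perturbed phase. Together with a restriction estimate of Tomas--Stein type \cite{To}, it gives the vertex $(p_d,4)$.

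The Strichartz estimates on $\Z^4$ in \cite[Theorem 1.4]{BCH4} require strict inequality in \eqref{adm} below, because of the logarithm. We remove this restriction.

\begin{theorem}\label{stri}
Let $d=4$, $U(t)=e^{-it\sqrt{-\Delta}}$ and $q,r\in[2,\infty]$. The estimate $\|U(t)f\|_{L^q_tl^r}\lesssim\|f\|_2$ holds if and only if
\begin{equation}\label{adm}
\tfrac1q\le\tfrac32\left(\tfrac12-\tfrac1r\right).
\end{equation}
For any two such pairs, $\|\int_{s<t}U(t-s)F(s)\,ds\|_{L^q_tl^r}\lesssim\|F\|_{L_t^{\tilde q'}l^{\tilde r'}}$.
\end{theorem}

Section \ref{s2} collects standard tools. The upper bounds in Theorem \ref{main} are proved in Section \ref{s3} and the lower bounds in Section \ref{s4}. Section \ref{s5} contains the proof of Theorem \ref{stri}. The only earlier estimate for $G$ that we use is \eqref{Schultz}.

\section{Preliminaries}\label{s2}

\subsection{Basics on $l^p(\Z^d)$}
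We write $\hat f(\xi)=\sum_xe^{-ix\cdot\xi}f(x)$, and $\|\cdot\|_{q,\infty}$ for the weak $l^q$ norm. We identify $(p,q)$ with the point $(\alpha,\beta)$ and put
\[
O=(0,0),\qquad X_\beta=(\tfrac12,\beta),\qquad P=(\alpha_d,\tfrac14),\qquad
\alpha_d=\tfrac12-\tfrac1{4d},\quad \beta_d=\tfrac{d-1}{4d-6}.
\]
Thus $P$ is $(p_d,4)$ and $X_{\beta_d}$ is $(1,q_d)$. The norm $\|g\|_{p\to q}$ equals $\sup|\hat g|$ at $O$ and $\|g\|_q$ at $X_\beta$. Besides the Riesz--Thorin theorem we use the following facts; see \cite{BL,Gra}.

\emph{Marcinkiewicz theorem.} Restricted weak type bounds $M_0,M_1$ at the ends of a segment in \eqref{triangle} give restricted weak type bounds $M_0^{1-\theta}M_1^\theta$ along it. If the segment is neither horizontal nor vertical, they give strong type bounds of this order at its interior points.

\emph{Littlewood--Paley theory.} Let $\hat g_k=m_k\hat g$, where $\{m_k\}$ is one of the smooth dyadic or product dyadic families of Section \ref{red}. The square function inequality and Minkowski's inequality give
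\begin{equation}\label{LP}
\Big\|\sum_kg_k\Big\|_{p\to q}\lesssim\sup_k\|g_k\|_{p\to q},\qquad1<p\le2\le q<\infty.
\end{equation}

\emph{Sampling.} If a function $g$ on $\R^d$ has Fourier support in a fixed compact set, then $\|g|_{\Z^d}\|_{q,\infty}\lesssim\|g\|_{L^{q,\infty}(\R^d)}$ for $1<q<\infty$. Indeed, $g$ is reproduced by convolution with a fixed Schwartz function.

\begin{lemma}\label{logs}
{\rm(a)} Let $1<q_*<\infty$, $c\ne0$, and let $\log M(q)$ be affine in $1/q$. Suppose that $\|g_n\|_q\lesssim M(q)2^{cn(1/q-1/q_*)}$ for $q$ near $q_*$ and $n$ in a set of $N$ integers. Then $\|\sum g_n\|_{q_*}\lesssim M(q_*)N^{1/q_*}$.

{\rm(b)} If $t\ge2$, $\|g\|_2\lesssim1$ and $\|g\|_{4,\infty}\lesssim t^{-d/4}$, then $\|g\|_4\lesssim t^{-d/4}(\log t)^{1/4}$.
\end{lemma}

\begin{proof}
Part (a) is the discrete $J$-method for $l^{q_*}=(l^{q_0},l^{q_1})_{\theta,q_*}$, see \cite[Sections 3.2, 5.2]{BL}. For (b), since $\|g\|_\infty\lesssim1$, we have $\|g\|_4^4\lesssim\int_0^Cy^3\min\{y^{-2},t^{-d}y^{-4}\}\,dy$.
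\end{proof}

\subsection{Results on oscillatory integrals}
We use van der Corput's lemma \cite[Chapter VIII]{St} and the following form of stationary phase \cite[Section 7.7]{Ho}. Suppose that on a bounded interval $|\phi''|\gtrsim1$ and the derivatives of $\phi$ of order at least two are bounded. Let $g$ be compactly supported there, with bounded derivatives. Then for $\tau\ge1$,
\begin{equation}\label{SP}
\int e^{i\tau\phi}g=e^{\pm i\pi/4}\Big(\frac{2\pi}{\tau|\phi''(y)|}\Big)^{1/2}e^{i\tau\phi(y)}g(y)+O(\tau^{-3/2}),
\end{equation}
where $y$ is the critical point. The first term is absent if there is none. We also use that a real algebraic function of bounded degree has a bounded number of intervals of monotonicity.

The next lemma is the factorization of \cite[Section 3]{YZ}, with its leading term retained.

\begin{lemma}\label{sub}
For $\varphi\in C_0^\infty((0,\infty))$ there is a compact interval $S\subset(0,\infty)$ such that, for $t\ge1$, $u\ge0$ and every $N$,
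\[
\varphi(u)e^{-itu}=t^{1/2}\int_Se^{-it(\frac{su^2}2+\frac1{2s})}\varphi_t(s)\,ds+O(t^{-N}).
\]
Here $\varphi_t=\tilde\varphi+O(t^{-1})$ and $\tilde\varphi(s)=(2\pi)^{-1/2}e^{i\pi/4}s^{-3/2}\varphi(1/s)$.
\end{lemma}

\begin{proof}
By Fourier inversion in the variable $u^2/2$, the left side is $\int_\R e^{-itsu^2/2}k(s)\,ds$, where $k(s)=\frac t{2\pi}\int e^{it(sy^2/2-y)}\varphi(y)y\,dy$. Take $S$ with $\supp\tilde\varphi$ in its interior. Apply \eqref{SP} on $S$. Off $S$, integration by parts gives $|k(s)|\lesssim(t+t|s|)^{-N}$.
\end{proof}

\section{Proof of Theorem \ref{main}: the upper bounds}\label{s3}

From now on $t$ is large and $G=G(t)$.

\subsection{The degenerate critical points}
Let
\[
a(y)=\cos y+\sec y-2,\quad b(y)=\frac{\sin^4y}{\cos^3y},\quad A(\xi)=\sum_ja(\xi_j),\quad B(\xi)=\sum_jb(\xi_j).
\]
Direct computation gives
\begin{gather}
a'=\frac{\sin^3y}{\cos^2y},\qquad a''=\frac{3\sin^2y}{\cos y}+\frac{2\sin^4y}{\cos^3y},\qquad b'=(1+3\sec^2y)\,a',\label{ab}\\
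\Hess\omega=\frac{\operatorname{diag}(\cos\xi_j)}\omega-\frac{(\sin\xi_i\sin\xi_j)_{i,j}}{\omega^3},\qquad\det\Hess\omega=-\frac{A\prod_j\cos\xi_j}{\omega^{d+2}}.\label{hess}
\end{gather}
The hypersurface $\{A=0\}$ is the set $\Sigma_1'$ of \cite[Lemma 3.1]{BCH4}. Since $a(0)=0$ and $a(\pi)=-4$, there is $c_0>0$ such that
\begin{equation}\label{N}
\omega(\xi)\ge\tfrac14,\quad|A(\xi)|\le3\quad\Longrightarrow\quad\max_j|\sin\xi_j|\ge c_0.
\end{equation}

Fix $v\in\R^d$. Let $\xi_j(s,\rho)$ be a smooth family of nondegenerate critical points of
\begin{equation}\label{phase}
y\mapsto v_jy+s(\cos y-1)+\rho\,a(y),
\end{equation}
with critical values $\phi_j(s,\rho)$. We put
\[
\Psi(s,\rho)=\sum_j\phi_j(s,\rho)-\frac1{2s},\qquad F(s)=\partial_s\Psi(s,0).
\]

\begin{lemma}\label{PDE}
The function $\Psi$ satisfies
\begin{equation}\label{pde}
2\rho\Psi_{\rho\rho}+\Psi_\rho=s\Psi_{ss}+2\Psi_s+3\rho\Psi_{s\rho}.
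\end{equation}
At $\xi=\xi(s,0)$ we have $v_j=s\sin\xi_j$ and
\begin{equation}\label{FAB}
F=\tfrac12(s^{-2}-\omega^2),\qquad A=sF'+2F,\qquad B=-s(sF''+3F').
\end{equation}
\end{lemma}

\begin{proof}
The function $1/s$ solves \eqref{pde}, so it suffices to treat one $\phi=\phi_j$. Write $y=\xi_j$ and $D=s\cos y-\rho a''(y)$. Then $\phi_s=\cos y-1$, $\phi_\rho=a(y)$, $y_s=-\sin y/D$ and $y_\rho=a'/D$. By \eqref{ab},
\[
s\phi_{ss}+3\rho\phi_{s\rho}-2\rho\phi_{\rho\rho}=\frac{s\sin^2y-3\rho a'\sin y-2\rho a'^2}{D}=\frac{\sin^2y}{\cos y}=\phi_\rho-2\phi_s.
\]
This proves \eqref{pde}. The first identity in \eqref{FAB} follows from the formula for $\phi_s$, and the second is \eqref{pde} at $\rho=0$. The third follows by differentiating the second, as $y_s=-\tan y/s$ when $\rho=0$.
\end{proof}

\subsection{Reductions}\label{red}
Fix an even $\psi_0\in C_0^\infty((-2,2))$ which equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. Let $\psi(u)=\psi_0(u)-\psi_0(2u)$ for $u>0$, and $\psi(u)=0$ for $u\le0$. We split $G=G^{lo}+G^{hi}$, where $\widehat{G^{lo}}=\psi_0(2\omega)\hat G$.

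\subsubsection{Low frequencies}

\begin{lemma}\label{low}
Let $\varphi$ be smooth and supported in $[\frac12,2]$, let $t^{-1}\le\lambda\le\frac12$, and let $\hat H_\lambda=\varphi(\omega/\lambda)e^{-it\omega}$. Then, on the triangle \eqref{triangle},
\[
\|H_\lambda\|_{p\to q}\lesssim\lambda^{d\alpha}V_\lambda^{-\beta},\qquad V_\lambda=t^{d-1}(t\lambda^2+\lambda^{-1}).
\]
\end{lemma}

\begin{proof}
It suffices to treat the three vertices, and $O$ is trivial.

Let $W=t\lambda^2+\lambda^{-1}\lesssim t$. Multiplying $H_\lambda$ by $|x|^2-t^2$ amounts to applying
\[
t^2(|\nabla\omega|^2-1)+it(2\nabla\omega\cdot\nabla+\Delta_\xi\omega)-\Delta_\xi
\]
to its amplitude. Since $|\nabla\omega|^2-1=-\omega^{-2}\sum(1-\cos\xi_j)^2$, each application costs a factor $O(tW)$. By Plancherel's theorem, $\|(1+||x|-t|/W)^NH_\lambda\|_2\lesssim\lambda^{d/2}$ for all $N$. The Cauchy--Schwarz inequality gives $\|H_\lambda\|_1\lesssim\lambda^{d/2}V_\lambda^{1/2}$.

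For the $l^\infty$ bound, insert in each variable a cutoff at scale $\lambda$, equal to $1$ for $|\xi_j|\le\frac{2\pi}3\lambda$ and supported in $|\xi_j|\le3\lambda$. Apply Lemma \ref{sub} with $(t\lambda,\omega/\lambda)$ in place of $(t,u)$, and then \eqref{SP} in each $\xi_j$. With $s=(\lambda w)^{-1}$ we obtain
\[
H_\lambda(tv)=\lambda^d(t\lambda)^{\frac{1-d}2}\Big(\int e^{it\Psi(s,0)}g(w)\,dw+O((t\lambda)^{-1})\Big).
\]
Here $g$ is bounded in $C^1$ and supported in an interval on which $w\asymp1$ and all $\cos\xi_j\gtrsim1$. By \eqref{FAB},
\[
\partial_w\Psi=\tfrac\lambda2(s^2\omega^2-1),\qquad\partial_w^2\Psi=\lambda^2s^3A\gtrsim\lambda^{-1}\omega^4.
\]
Moreover $|v|^2\le s^2\omega^2\le2|v|^2$. By van der Corput's lemma the integral is $O((t\lambda)^{-1})$ if $|v|\le\frac12$, and $O((1+t\lambda^3)^{-1/2})$ if $|v|\ge\frac12$. Hence $\|H_\lambda\|_\infty\lesssim\lambda^{d/2}V_\lambda^{-1/2}$.
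\end{proof}

Take a dyadic $\lambda_0\in[t^{-1},2t^{-1})$ and write $\psi_0(2\omega)=\psi_0(\omega/\lambda_0)+\sum\psi(\omega/\lambda)$, summed over dyadic $\lambda\in(\lambda_0,\frac12]$. The first piece of $\hat G$ is $t$ times a smooth bump at scale $t^{-1}$, so it contributes $O(t^{-\gamma_5})$ by Young's inequality. The piece at scale $\lambda$ contributes $O(n(\lambda))$, where $n(\lambda)=\lambda^{d\alpha-1}V_\lambda^{-\beta}$. Note that
\begin{equation}\label{three}
n(t^{-1})\asymp t^{-\gamma_5},\qquad n(t^{-1/3})\asymp t^{-\gamma_4},\qquad n(\tfrac12)\asymp t^{-\gamma_1}.
\end{equation}
Between these points $n$ behaves like a power of $\lambda$, with exponent $e_1=d\alpha+\beta-1$ on the first range and $e_2=e_1-3\beta$ on the second. So $\sum n(\lambda)\lesssim t^{-\gamma}$ if $e_1e_2\ne0$. The same holds whenever $\beta<0$: then $e_1<e_2$, so a range with exponent zero lies below the maximum of $n$ by a power of $t$. If $\beta\ge0$ and $p>1$, we use \eqref{LP} instead of summing.

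For $p=1$ and $\beta\ge0$, we have $e_1e_2=0$ only if $(d,q)$ is $(2,2)$, $(3,4)$ or $(4,\infty)$. In the first case orthogonality gives $(\log t)^{1/2}$. In the second, Lemma \ref{logs}(a) on the range $\lambda\ge t^{-1/3}$ gives $t^{-3/4}(\log t)^{1/4}$. In the third the sum is $O(t^{-2}\log t)$. Thus $G^{lo}$ always satisfies the upper bound of Theorem \ref{main}.

\subsubsection{High frequencies}
Take a dyadic $\mu_0\in[t^{-1/3},2t^{-1/3})$. In each variable we use the partition
\[
1=\psi_0(\cos\xi_j/\mu_0)+\sum_{\mu_0<\mu_j\le1}\ \sum_\pm\psi(\pm\cos\xi_j/\mu_j),\qquad\mu_j\text{ dyadic}.
\]
A \emph{block} is a product $\chi(\xi)=\prod\chi_j(\xi_j)$ of such terms. We put $\mu_j=\mu_0$ when $\chi_j$ is the first term, and
\[
\mu=\min_j\mu_j,\qquad\nu=\max_j\mu_j,\qquad Q=\prod_j\mu_j\ge\mu^{d-1}\nu,\qquad T=t\mu^3\ge1.
\]
If $T\ge8$, then $\mu>\mu_0$, so $|\cos\xi_j|\asymp\mu_j$ on $\supp\chi$ for all $j$. For $\epsilon>0$, the sum of $(\mu/\nu)^\epsilon$ over the blocks with a given $\mu$ is $O(1)$.

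Fix $\varphi\in C_0^\infty(\R)$ supported in $[\frac12,\infty)$, and let
\[
K_\chi(x)=\int e^{i(x\cdot\xi-t\omega)}\varphi(\omega)\chi(\xi)\,d\xi,\qquad x\in\R^d.
\]
Each $\xi_j$ runs over a period whose endpoints are outside $\supp\chi_j$. The heart of the proof is the following.

\begin{prop}\label{key}
Let $d\ge3$. Put $\theta_3=1$, and $\theta_d=\frac12$ for $d\ge4$. Uniformly in the block $\chi$:
\begin{itemize}
\item[(a)] $\sup_{\R^d}|K_\chi|\lesssim t^{\frac{1-d}2}Q^{-\frac12}\mu^2\le t^{-\frac{2d+1}6}\,T^{\frac{4-d}6}(\mu/\nu)^{\frac12}$;
\item[(b)] $\|K_\chi\|_{q,\infty}\lesssim t^{-\gamma_2}\mu^{(2d-3)(\beta_d-\beta)}(\mu/\nu)^{(4\beta-1)/6}$ for $4\le q\le4+3\theta_d$;
\item[(c)] $\|K_\chi*f\|_{4,\infty}\lesssim t^{-d/4}\|f\|_{p_d}$ if $d\ge4$.
\end{itemize}
\end{prop}

We first deduce the upper bound for $G^{hi}$. By Plancherel's theorem, $\|(1+|x|/t)^NG^{hi}\|_2\lesssim1$, and hence $\|G^{hi}\|_1\lesssim t^{d/2}$. Interpolation between $O$, $X_0$ and $X_{-1/2}$ gives $t^{-\gamma_1}$ for $\beta\le0$. If $d=2$ and $\beta>0$, then \eqref{Schultz} and interpolation give $t^{-4\beta/3}\le t^{-\gamma_4}$.

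So let $d\ge3$ and $\beta>0$. For a suitable real $\varphi$ we have $G^{hi}=\sum_\chi G_\chi$, where $G_\chi=-(2\pi)^{-d}\operatorname{Im}K_\chi$ has Fourier transform $\chi\widehat{G^{hi}}$. Each $G_\chi$ satisfies (a)--(c), and also
\begin{equation}\label{blocksup}
\|G_\chi\|_\infty\lesssim t^{-(2d+1)/6}.
\end{equation}
For $d\ge4$ this is contained in (a). For $d=3$ it follows from \eqref{Schultz}, since the kernels of the cutoffs are bounded in $l^1$.

\emph{The case $p=1$.} At $q=4$ the right side of (b) is $t^{-d/4}\mu^{1/4}$, which is summable over the blocks. Thus $\|G^{hi}\|_{4,\infty}\lesssim t^{-d/4}$. Interpolation with $l^2$ settles $2<q<4$, and Lemma \ref{logs}(b) settles $q=4$.

For $4<q<4+3\theta_d$, interpolation turns (b) into a bound for $\|G_\chi\|_q$. This range contains $q_d$. If $q<q_d$ the bounds sum to $O(t^{-\gamma_2})$. At $q=q_d$ we first sum the blocks with the same $\mu$, and then Lemma \ref{logs}(a) gives $t^{-\gamma_2}(\log t)^{1/q_d}$. For larger $q$ we use the identity
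\[
t^{-\gamma_2}\mu^{(2d-3)(\beta_d-\beta)}=t^{-\gamma_3}\,T^{(2d-3)(\beta_d-\beta)/3}\qquad(p=1).
\]
Interpolating with \eqref{blocksup}, we get $\|G_\chi\|_q\lesssim t^{-\gamma_3}(T\nu/\mu)^{-\epsilon}$ for every $q_d<q<\infty$, with $\epsilon=\epsilon(q)>0$. This is summable. For $q=\infty$ we use \eqref{Schultz} if $d=3$ and sum (a) if $d\ge4$. A logarithm appears only for $d=4$.

\emph{The case $p>1$.} By \eqref{LP} it suffices to bound a single block. Let $d\ge4$. The function $\min\{\gamma_1,\gamma_2,\gamma_3\}$ equals $\gamma_1$, $\gamma_2$, $\gamma_3$, respectively, on the convex polygons
\[
OX_0X_{1/4}P,\qquad PX_{1/4}X_{\beta_d},\qquad OPX_{\beta_d}X_{1/2}.
\]
At every vertex $G_\chi$ has restricted weak type with this exponent, by Plancherel's theorem, (b), (c) and \eqref{blocksup}. The Marcinkiewicz theorem gives the strong bound at all points with $\alpha<\frac12$ and $\beta>0$, except those on the closed horizontal segment $PX_{1/4}$. On that segment, (c) and Lemma \ref{logs}(b) give $t^{-d/4}(\log t)^{1/4}$.

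For $d=3$ we argue in the same way with the triangles $OX_0X_{1/4}$, $OX_{1/4}X_{1/3}$ and $OX_{1/3}X_{1/2}$. The resulting exponents are $\gamma_1$, $\frac13(\alpha+7\beta)$ and $\gamma_3$, and the second is at least $\gamma_4$.

It remains to prove Proposition \ref{key}.

\subsection{A one-dimensional integral}\label{oned}
Let $M=t^{(1-d)/2}Q^{-1/2}$. If $T\ge8$ and $0\le\rho\le c\mu^4$, with $c$ a small constant, let $K_\chi^\rho$ be defined like $K_\chi$ with the extra factor $e^{it\rho A(\xi)}$. If $T<8$ we allow only $\rho=0$. By Lemma \ref{sub},
\begin{equation}\label{fact}
K_\chi^\rho(tv)=t^{1/2}\int_Se^{-\frac{it}{2s}}\varphi_t(s)\prod_j\mathcal J_j(s)\,ds+O(t^{-N}),
\end{equation}
where $\mathcal J_j(s)=\int e^{it(v_jy+s(\cos y-1)+\rho a(y))}\chi_j(y)\,dy$.

On $\supp\chi_j$, the derivative of \eqref{phase} has modulus at least $||v_j|-s|-C\mu_j^2$. If $\mu_j>\mu_0$, its second derivative is comparable to $-\cos y$ on the arc $\{\pm\cos y\ge\mu_j/4\}$ which contains $\supp\chi_j$. This arc then contains at most one critical point $\xi_j(s,\rho)$. We rescale $y$ by $\mu_j$. If $||v_j|-s|\gg\mu_j^2$ we integrate by parts. Otherwise we apply \eqref{SP} with $\tau=t\mu_j^3$, or the trivial bound if $\mu_j=\mu_0$. This gives
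\[
|\mathcal J_j(s)|\lesssim w_j(s):=(t\mu_j)^{-1/2}\big(1+\mu_j^{-2}\,||v_j|-s|\big)^{-2}.
\]
Since $t^{1/2}\int\prod w_j\,ds\lesssim M\mu^2$, Proposition \ref{key}(a) follows.

Now let $T\ge8$. The same argument shows that $\mathcal J_j$ differs from its leading term by $O(w_j/T)$. Therefore
\begin{equation}\label{I}
K_\chi^\rho(tv)=M\Big(I(v,\rho)+O\big((t\mu)^{-1}\big)\Big),\qquad I(v,\rho)=\int e^{it\Psi(s,\rho)}\Lambda(s,\rho)\,ds,
\end{equation}
where, up to a constant factor,
\[
\Lambda=\tilde\varphi(s)\prod_j\chi_j(\xi_j)\,\mu_j^{1/2}\,|s\cos\xi_j-\rho a''(\xi_j)|^{-1/2}.
\]
The supports of all the $\Lambda(\cdot,\rho)$ lie in one interval of length $O(\mu^2)$. As $|\partial_s\xi_j|\lesssim\mu_j^{-1}$ and $|\partial_\rho\xi_j|\lesssim\mu_j^{-3}$, we have
\begin{equation}\label{amp}
|\Lambda|\lesssim1,\qquad|\partial_s\Lambda|\lesssim\mu^{-2},\qquad|\partial_\rho\Lambda|\lesssim\mu^{-4}.
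\end{equation}
In particular, $\Lambda(\cdot,\rho)$ has total variation $O(1)$.

Let $s_0$ be a point of one of these supports. Apply the implicit function theorem in the variables $y/\mu_j$, $s/\mu^2$, $\rho/\mu^4$. It shows that the $\xi_j$ and $\Psi$ extend holomorphically to $|s-s_0|<2L_0$, $|\rho|<c_1\mu^4$, where $L_0=c_1\mu^2$. Here $c_1$ is a small constant, and we take $c$ much smaller than $c_1^2$. We cover the supports by $O(1)$ disjoint intervals $J$, each contained in some $[s_0-L_0,s_0+L_0]$. For $s\in J$ put
\[
L(s)=\min\{L_0,\operatorname{dist}(s,Z)\},
\]
where $Z$ is the set of zeros of $F$ in the complex disc $|z-s_0|<2L_0$.

\begin{lemma}\label{Bloch}
We have $\#Z\le2^d$. If $s\in J$, then $|F(z)|\lesssim|F(s)|$ for all complex $z$ with $|z-s|\le L(s)/2$.
\end{lemma}

\begin{proof}
With $u=z^{-2}$ we have $F=\frac u2-d+\sum\pm(1-v_j^2u)^{1/2}$. For any $\zeta\in\mathbb C$, the product of $F-\zeta$ over all choices of signs is a polynomial in $u$ of degree exactly $2^d$. So $F$ takes each value at most $2^d$ times in the disc.

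On $|z-s|<L(s)$ write $F=e^g$. The image of $g$ contains no disc of radius larger than $2^d\pi$, since such a disc contains $2^d+1$ points congruent modulo $2\pi i$. By Bloch's theorem, a holomorphic function $g$ on a disc with centre $z$ and radius $R$ covers a disc of radius $\gtrsim R|g'(z)|$. Hence $|g'(z)|\lesssim1/L(s)$ for $|z-s|\le L(s)/2$, and we integrate this bound.
\end{proof}

\subsection{Proof of Proposition \ref{key}(b)}

\begin{lemma}\label{level}
Let $d\ge3$, $T\ge8$, $0<\delta\le\mu^2\varepsilon$ and $0\le\theta\le\theta_d$. Then the set
\[
E=\{\xi\in\supp\chi:\ \omega\ge\tfrac14,\ |A|\le\delta,\ |B|\le\varepsilon\}
\]
has measure $O\big(Q\mu\delta\,(\varepsilon\mu^2\nu)^\theta\big)$.
\end{lemma}

\begin{proof}
It suffices to treat $\theta=0$ and $\theta=\theta_d$. Put $z_j=\sec\xi_j$. By symmetry we may restrict $E$ to the region where $|z_1|=\max|z_j|$, so that $\mu_1\asymp\mu$.

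Where $|\sin\xi_1|\ge c_0$ we have $|\partial_1A|\gtrsim\mu^{-2}$, and integration in $\xi_1$ gives the bound $Q\mu\delta$. If $E$ has a point with $|\sin\xi_1|<c_0$, then $\mu\asymp1$, and $\delta>3$ by \eqref{N}. In that case the whole lemma is trivial. This proves the case $\theta=0$.

We may now assume that $|\sin\xi_1|\ge c_0$ on $E$ and that $\varepsilon\mu^2\nu\le\eta$, for a small constant $\eta$. Then $\delta\le\eta/\nu$. By \eqref{ab}, the Jacobian of $(A,B)$ with respect to $(\xi_1,\xi_j)$ is $3(z_j^2-z_1^2)a'(\xi_1)a'(\xi_j)$. Consider the part of $E$ where
\begin{equation}\label{trans}
|z_1^2-z_j^2|\,|\sin\xi_j|^3\ge\eta\,\mu^{-2}\mu_j/\nu.
\end{equation}
There the Jacobian has modulus $\gtrsim(\mu^4\mu_j\nu)^{-1}$, and the map has bounded multiplicity by B\'ezout's theorem. So this part has measure $\lesssim\delta\varepsilon\mu^4\mu_j\nu\cdot Q/(\mu\mu_j)=Q\mu\delta\cdot\varepsilon\mu^2\nu$, which is acceptable. Let $E'$ be the set where \eqref{trans} fails for every $j$. We fix a small $\nu_0>0$, and choose $\eta$ small in terms of $\nu_0$.

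\emph{Case 1: $\nu>\nu_0$.} We show that $E'$ is empty. Below, $o(1)$ refers to $\eta\to0$. At a point of $E'$, each index $j$ satisfies either $|\sin\xi_j|\le\eta^{1/6}$, or else $\mu_j\asymp\mu$ and $|z_j|=|z_1|+o(1)$. Let $n_\pm$ count the indices of the second kind with $\pm z_j>0$. They include $j=1$. The functions $b=(z^2-1)^2/z$ and $a+2=z+1/z$ are odd in $z$. Thus
\[
B=(n_+-n_-)|b(\xi_1)|+o(\mu^{-2}).
\]
Since $|b(\xi_1)|\gtrsim\mu^{-3}$ and $\varepsilon=o(\mu^{-2})$, we get $n_+=n_-\ge1$. But then $A\le-2(n_++n_-)+o(1)\le-3$, which contradicts $\delta=o(1)$.

\emph{Case 2: $\nu\le\nu_0$.} On $E'$ we have $|z_j|=|z_1|(1+O(\eta))$ for all $j$. Hence $\nu\asymp\mu$ and $B=|z_1|^3(n_+-n_-+O(\eta+\nu_0^2))$, where $n_\pm$ now count all indices with $\pm z_j>0$. As $\varepsilon\le\eta\mu^{-3}$, this forces $n_+=n_-$. So $E'$ is empty if $d=3$.

If $d\ge4$, choose $k\ne l$ such that $z_k$ and $z_l$ have the same sign. Use the coordinates $y_j=a(\xi_j)$, for which $|y_j|\lesssim\mu^{-1}$ and $|d\xi_j|\asymp\mu^2|dy_j|$. By \eqref{ab}, $d^2b/dy^2=6z/(1-z^{-2})$. So $|(\partial_{y_k}-\partial_{y_l})^2B|\gtrsim\mu^{-1}$, while $A$ is constant in this direction. Each line in this direction therefore meets $E'$ in length $O((\varepsilon\mu)^{1/2})$. It follows that
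\[
|E'|\lesssim\mu^{2d}\mu^{-(d-2)}\delta(\varepsilon\mu)^{1/2}\asymp Q\mu\delta\,(\varepsilon\mu^2\nu)^{1/2}.\qedhere
\]
\end{proof}

Write $q=4+3\theta$. We claim that, for a large constant $C_0$ and all $h>0$,
\begin{equation}\label{dist}
|\{v\in\R^d:|K_\chi(tv)|>C_0Mh\}|\lesssim\frac{Q^2\mu}{(th^2)^2}\Big(\frac{\mu^2\nu}{th^3}\Big)^\theta.
\end{equation}
By sampling, \eqref{dist} implies
\[
\|K_\chi\|_{q,\infty}^q\lesssim t^{-q\gamma_2}Q^{-3\theta/2}\mu^{1+2\theta}\nu^\theta\le t^{-q\gamma_2}\mu^{2d-3-(d-2)q/2}(\mu/\nu)^{\theta/2},
\]
which is (b).

By Plancherel's theorem the left side of \eqref{dist} is $O(Q^2/(th^2))$. This suffices if $h\le(\mu/t)^{1/2}$. By (a) the set is empty if $h\ge\mu^2$. Since the left side decreases in $h$, it remains to treat $(\mu/t)^{1/2}\le h\le L_0$. In this range $T\ge8$, and the error term in \eqref{I} is $O(h)$.

We split each interval $J$ into three parts. The set $\{L(s)<h\}$ has measure $O(h)$. The part of its complement where $|F|\ge(th)^{-1}$ contributes $O(h)$ to $I(v,0)$, by van der Corput's lemma and because $F$ is algebraic. On the rest, Lemma \ref{Bloch}, Cauchy's estimates and \eqref{FAB} give
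\begin{equation}\label{Gamma}
|s^{-2}-\omega^2|\le\frac2{th},\qquad|A|\le\frac C{th^2},\qquad|B|\le\frac C{th^3}\qquad\text{at }\xi=\xi(s,0).
\end{equation}
Let $\Gamma_v$ be the set of $s\in\supp\Lambda(\cdot,0)$ satisfying \eqref{Gamma}. We have shown that $|K_\chi(tv)|\lesssim M(h+|\Gamma_v|)$. So the left side of \eqref{dist} is at most $h^{-1}\int|\Gamma_v|\,dv$.

Change variables by $v_j=s\sin\xi_j$, with Jacobian $O(Q)$. For fixed $\xi$, the first condition in \eqref{Gamma} confines $s$ to a set of length $O((th)^{-1})$. It also forces $\omega\ge\frac14$, because $s\le2$ and $th\ge t^{1/3}$. Hence $h^{-1}\int|\Gamma_v|\,dv\lesssim Q(th^2)^{-1}|E|$, where $E$ is the set in Lemma \ref{level} with $\delta=C/(th^2)$ and $\varepsilon=C/(th^3)$. This proves \eqref{dist}.\qed

\subsection{Proof of Proposition \ref{key}(c)}
We begin with the damping estimate.

\begin{lemma}\label{damp}
If $\mu/t\le\rho\le c\mu^4$, then $\|K_\chi^\rho-K_\chi\|_\infty\lesssim M\rho^{1/2}$.
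\end{lemma}

\begin{proof}
Put $h=\rho^{1/2}$. The hypothesis gives $T\ge8$ and $(t\mu)^{-1}\le h$. By \eqref{amp}, replacing $\Lambda(s,\rho)$ by $\Lambda(s,0)$ in \eqref{I} costs $O(\rho/\mu^2)=O(h)$. So it suffices to prove, for each $J$, that
\begin{equation}\label{goal}
\int_J\big(e^{it\Psi(s,\rho)}-e^{it\Psi(s,0)}\big)\Lambda(s,0)\,ds=O(h).
\end{equation}

Expand $\Psi=\sum_k\rho^k\Psi_k(s)$. Equation \eqref{pde} gives
\[
(k+1)(2k+1)\Psi_{k+1}=s\Psi_k''+(3k+2)\Psi_k',\qquad\Psi_0'=F.
\]
Fix $s\in J$ with $L=L(s)>0$. By Lemma \ref{Bloch}, $|\Psi_0-\Psi_0(s)|\lesssim L|F(s)|$ on the disc of radius $L/2$ about $s$. To estimate $\Psi_k$, apply the recursion $k$ times and shrink the radius by $L/(4k)$ at each step. By Cauchy's estimates each step costs a factor $Ck^2/L^2$, while the coefficients on the left have product $2^{-k}(2k)!$. Therefore
\begin{equation}\label{Psik}
|\Psi_k(s)|+L|\Psi_k'(s)|\le L|F(s)|\,(C/L^2)^k,\qquad k\ge1.
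\end{equation}

Let $C_1$ be a large constant. The set $\{L(s)<C_1h\}$ has measure $O(h)$ and can be discarded. On its complement, \eqref{Psik} and $\Psi_1=sF'+2F$ give
\begin{gather}
|\partial_s\Psi(s,\rho)-F|\le\tfrac12|F|,\label{d1}\\
|\Psi(s,\rho)-\Psi(s,0)|\lesssim h^2(|F'|+|F|)+h^4|F|L^{-3}.\label{d2}
\end{gather}
Both $F$ and $\partial_s\Psi(\cdot,\rho)=\sum(\cos\xi_j-1)+\frac1{2s^2}$ are algebraic of bounded degree. Where $|F|\ge(th)^{-1}$, van der Corput's lemma and \eqref{d1} show that each of the two terms in \eqref{goal} contributes $O(h)$.

On the remaining set $|F|<(th)^{-1}$, so the total variation of $F$ there is $O((th)^{-1})$. By \eqref{d2}, the contribution of this set is bounded by a constant times
\[
h+h^3\int_{J\cap\{L\ge C_1h\}}L(s)^{-3}\,ds\lesssim h.\qedhere
\]
\end{proof}

Next comes the restriction estimate.

\begin{lemma}\label{rest}
Let $d\ge4$, $T\ge8$, $\frac13<\alpha_0\le\frac12$ and $\frac1{p_0}=\frac12+\alpha_0$. For a fixed Schwartz function $m$ and all $r>0$,
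\[
\int_{\omega\ge1/4}|m(rA)|^2\chi^2|\hat f|^2\,d\xi\lesssim r^{-1}Q^{2\alpha_0+1/d}\|f\|_{p_0}^2.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a small constant. Split each $\chi_j^2$ into the \emph{flat} part $\chi_j^2\,\psi_0(\sin\xi_j/\eta)$ and the remaining \emph{curved} part. Flat parts occur only if $\mu_j\asymp1$. It suffices to replace $\chi^2$ by a product $\tilde\chi$ of such parts.

\emph{Case 1: at least two factors are curved.} By \eqref{ab}, $|a''|\gtrsim\mu_j^{-3}$ on a curved part and $|a^{(4)}|\gtrsim1$ on a flat part. Put $\sigma_j=\frac12$ and $\sigma_j=\frac14$ in these two cases. By van der Corput's lemma, the kernel of the multiplier $\tilde\chi e^{iuA}$ is $O(Q\prod(1+|u|/\mu_j)^{-\sigma_j})$. Interpolating with $l^2$, its $l^{p_0}\to l^{p_0'}$ norm is $O(Q^{2\alpha_0}\Pi(u))$, where
\[
\Pi(u)=\prod_j(1+|u|/\mu_j)^{-2\alpha_0\sigma_j}\lesssim
\begin{cases}\min\{1,(Q/|u|^d)^{\alpha_0}\},&|u|\le1,\\ Q^{\alpha_0}|u|^{-\alpha_0(d+2)/2},&|u|\ge1.\end{cases}
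\]
Since $d\alpha_0>1$ and $\alpha_0(d+2)>2$, we have $\int\Pi\lesssim Q^{1/d}$. By Fourier inversion, $|m(rA)|^2=r^{-1}\int g(u/r)e^{iuA}\,du$ with $g$ bounded. The claim follows.

\emph{Case 2: the factors with $j\ge2$ are flat.} The Hausdorff--Young and H\"older inequalities give, for every block,
\begin{equation}\label{HY}
\int_{\supp\chi}|\hat f|^2\lesssim Q^{2\alpha_0}\|f\|_{p_0}^2.
\end{equation}
Here $A=a(\xi_1)+O(1)$. So where $|A|\ge3$ we have $|A|\gtrsim\mu^{-1}$, and thus $|m(rA)|^2\lesssim\mu/r\le Q^{1/d}/r$. This region is handled by \eqref{HY}.

Where $|A|\le3$ we have $Q\asymp1$, and $|a'(\xi_1)|\asymp1$ independently of $\eta$ by \eqref{N}. The level sets of $A$ in this region are covered by $O(1)$ graphs $\xi_1=\Xi(\xi')$ over cubes of side $O(\eta)$ centred in $\{0,\pi\}^{d-1}$. As $\int|m(ry)|^2dy\lesssim r^{-1}$, it suffices to prove, uniformly in the level, that
\begin{equation}\label{ST}
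\int|\hat f(\Xi(\xi'),\xi')|^2g(\xi')\,d\xi'\lesssim\|f\|_{p_0}^2
\end{equation}
for a smooth cutoff $g\ge0$ to such a cube.

Implicit differentiation gives $|\partial_j^2\Xi|\asymp\sin^2\xi_j$ if $\eta$ is small. Decompose dyadically according to $\max_{j\ge2}|\sin\xi_j|\asymp\delta$, and apply van der Corput's lemma in a variable with $|\sin\xi_j|\asymp\delta$. Since $d\ge4$, the kernel of $ge^{in\Xi}$ on $\Z^{d-1}$ is then bounded by
\[
C\sum_\delta\delta^{d-1}(1+|n|\delta^4)^{-1/2}\lesssim(1+|n|)^{-1/2}.
\]
Its $l^{p_0}\to l^{p_0'}$ norm is therefore $O((1+|n|)^{-\alpha_0})$. Expanding the square, we bound the left side of \eqref{ST} by
\[
C\sum_{n,n'}(1+|n-n'|)^{-\alpha_0}\|f(n,\cdot)\|_{p_0}\|f(n',\cdot)\|_{p_0}.
\]
Young's inequality gives \eqref{ST}, because $\alpha_0>1-2\alpha_0$.
\end{proof}

We now prove (c) by a splitting argument that goes back to Bourgain \cite{Bo}. We claim that for every $r>0$ one can write $K_\chi=K'+K''$ with
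\begin{equation}\label{split}
\|K'\|_\infty\lesssim t^{-d/2}(r/Q)^{1/2},\qquad\|K''\|_{p_0\to2}^2\lesssim r^{-1}Q^{2\alpha_0+1/d}.
\end{equation}
If $r\le\mu$, take $K'=0$ and use \eqref{HY}. If $r\ge\frac c2t\mu^4$, take $K''=0$ and use (a). Otherwise $T\ge8$. Fix $\zeta\in C_0^\infty((1,2))$ with integral $1$, and set $K''=\int\zeta(\tau)K_\chi^{\tau r/t}\,d\tau$. The multiplier of $K''$ is that of $K_\chi$ times $m(rA)$, where $m(y)=\int\zeta(\tau)e^{i\tau y}d\tau$. So \eqref{split} follows from Lemmas \ref{damp} and \ref{rest}.

Let $E_1,E_2\subset\Z^d$ be finite. Applying \eqref{split} and optimizing in $r$, we find
\[
|\langle K_\chi*1_{E_1},1_{E_2}\rangle|\lesssim t^{-d/4}Q^{\alpha-\alpha_d}|E_1|^{\frac12+\alpha}|E_2|^{\frac34},\qquad\alpha=\tfrac14+\tfrac{\alpha_0}2.
\]
Thus $K_\chi$ maps $l^{p,1}$ to $l^{4,\infty}$ with norm $O(t^{-d/4}Q^{\alpha-\alpha_d})$ for $\frac5{12}<\alpha\le\frac12$. Since $d\ge4$, the value $\alpha_d$ is interior to this range. Real interpolation in $p$, with the target space fixed, gives (c). This completes the proof of Proposition \ref{key} and of the upper bounds.\qed

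\section{Proof of Theorem \ref{main}: sharpness}\label{s4}

\subsection{The exponents $\gamma_1,\gamma_4,\gamma_5$}
Let $t^{-1}\le\lambda\le\frac12$, $\hat f=\psi(\omega/\lambda)$ and $u=G*f$. Then $\|f\|_p\lesssim\lambda^{d/2-d\alpha}$, and $\|u\|_2\gtrsim\lambda^{d/2-1}$ by Plancherel's theorem. Lemma \ref{low} at the point $X_{-\beta}$ gives $\|u\|_{q'}\lesssim\lambda^{d/2-1}V_\lambda^{\beta}$. Since $\|u\|_2^2\le\|u\|_q\|u\|_{q'}$, we get $\|G\|_{p\to q}\gtrsim n(\lambda)$. By \eqref{three}, this proves the lower bounds $t^{-\gamma_1}$, $t^{-\gamma_4}$ and $t^{-\gamma_5}$.

If $\beta\le0$, then $\gamma_2,\gamma_3\ge\gamma_1$. If $d=2$, then $\gamma_2,\gamma_3\ge\gamma_4$, and $\|G\|_2^2\asymp\int\omega^{-2}\sin^2(t\omega)\,d\xi\asymp\log t$. These cases are complete, so let $d\ge3$ and $q>2$.

\subsection{The exponents $\gamma_2,\gamma_3$}
Let $R$ be a cube of side $\delta\ge t^{-1/3}$ in a small fixed neighbourhood of $\xi^*$. Let $\psi_R$ be a translated and dilated copy of a fixed bump, supported in $R$, and let $\hat G_R=\psi_R\hat G$.

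\begin{lemma}\label{cube}
Let $\sigma_1,\dots,\sigma_d$ be the eigenvalues of $\Hess\omega$ at the centre $\xi_R$ of $R$, and let $V_R=\prod_it\delta(|\sigma_i|+\delta)$. Then $\|G_R\|_q\gtrsim\delta^{d/2}V_R^{-\beta}$.
\end{lemma}

\begin{proof}
Since $t\delta$ is large and $\nabla\omega(\xi^*)\ne0$, we have $\|G_R\|_2\asymp\delta^{d/2}$. Let $G_R^\pm$ be the parts of $G_R$ with phases $e^{\mp it\omega}$, and let $\mathbf e_i$ be orthonormal eigenvectors. By Plancherel's theorem and the inequality $\delta^{-1}\le t\delta^2$,
\[
\|\mathbf e_i\cdot(x\mp t\nabla\omega(\xi_R))\,G_R^\pm\|_2\lesssim t\delta(|\sigma_i|+\delta)\,\delta^{d/2}.
\]
So half of $\|G_R\|_2^2$ is carried by two boxes containing $O(V_R)$ lattice points. H\"older's inequality finishes the proof.
\end{proof}

Take $\xi_R=\xi^*$ and $\delta=t^{-1/3}$. The Hessian has rank one, so $V_R\asymp t^{(d+1)/3}$. Testing on $\hat f=\psi_R$ gives $\|G\|_{p\to q}\gtrsim\delta^{d\alpha}V_R^{-\beta}\asymp t^{-\gamma_3}$.

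For $q=\infty$ we have $\gamma_2\ge\gamma_3$, so let $q<\infty$. For any family of cubes with bounded overlap,
\begin{equation}\label{orth}
\sum_R\|G_R\|_q^q\lesssim\|G\|_q^q,
\end{equation}
by interpolation between the cases $q=2$ and $q=\infty$.

Let $\mu$ be small and dyadic. Consider the part of $\{A=0\}\cap(0,\pi)^d$ where $\mu\le\cos\xi_j\le2\mu$ for $j\ge2$. It is a graph over a cube of side $\asymp\mu$, and $-\cos\xi_1\asymp\mu$ and $\partial_jA\asymp\mu^{-2}$ near it. For each dyadic $\delta\in[t^{-1/3},c\mu]$ we can thus choose $\asymp(\mu/\delta)^{d-1}$ disjoint cubes of side $\delta$, within distance $O(\delta)$ of this graph, on which $\mu^2A\asymp\delta$. All these cubes together have bounded overlap.

By \eqref{hess}, at each centre $d-1$ eigenvalues are $O(\mu)$, and one of these is $O(\delta)$. So $V_R\lesssim t^d\mu^{d-2}\delta^{d+1}$. Lemma \ref{cube} and \eqref{orth} give
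\[
\|G\|_q^q\gtrsim t^{d-dq/2}\sum_{t^{-1/3}\le\delta\le c\mu\le c^2}\mu^{(d-2)(q_d-q)/2}\,\delta^{(4-q)/2}.
\]
One term with $\mu\asymp1$ and $\delta\asymp t^{-1/3}$ gives $\|G\|_q\gtrsim t^{-\gamma_2}$. If $q=4$, the sum over $\delta$ adds a factor $(\log t)^{1/4}$. If $q=q_d$, the sum over $\mu$ adds a factor $(\log t)^{1/q_d}$. Finally, $\|G\|_{p\to q}\ge\|G\|_q$, and $\gamma=\gamma_2$ in the second and third lines of the definition of $\kappa$.

\subsection{The logarithm on $\Z^4$}
It remains to show that $\|G\|_\infty\gtrsim t^{-3/2}\log t$ for $d=4$; compare \cite[Remark 1.2]{BCH4}. Put
\[
\delta=t^{-3/10},\quad s_*=8^{-1/2},\quad v=\nabla\omega(\xi^*)=(s_*,\dots,s_*),\quad\chi(\xi)=\prod_j\psi_0\Big(\frac{\xi_j-\pi/2}\delta\Big).
\]
Expanding $\hat G$ in its Fourier series shows that $|\int e^{itv\cdot\xi}\chi\hat G\,d\xi|\lesssim\|G\|_\infty$. The part of this integral containing $e^{it\omega}$ is $O(t^{-N})$ by integration by parts. By Lemma \ref{sub}, the other part equals, up to $O(t^{-N})$ and a factor of constant modulus,
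\[
t^{1/2}\int_Se^{-it(4s+\frac1{2s})}\varphi_t(s)\mathcal A(s)^4\,ds,\qquad\mathcal A(s)=\int e^{it(s_*y-s\sin y)}\psi_0(y/\delta)\,dy,
\]
where $\tilde\varphi(s_*)\ne0$.

The function $\mathcal A$ is real, and it is $O(t^{-N})$ for $|s-s_*|\ge C\delta^2$. On the remaining interval, $t(4s+\frac1{2s})$ is constant up to $O(t\delta^4)=o(1)$. Hence $\|G\|_\infty\gtrsim t^{1/2}\int_S\mathcal A^4-O(t^{-N})$.

For $Ct^{-2/3}\le s-s_*\le c\delta^2$, the critical points are $\pm y_s$ with $y_s\asymp(s-s_*)^{1/2}$, and stationary phase gives
\[
\mathcal A(s)=\Big(\frac{8\pi}{ts\sin y_s}\Big)^{1/2}\Big(\cos\big(t\vartheta(s)+\tfrac\pi4\big)+O\big((ty_s^3)^{-1/2}\big)\Big),\qquad\vartheta'(s)=-\sin y_s.
\]
Each dyadic range of $s-s_*$ contributes $\gtrsim t^{-2}$ to $\int\mathcal A^4$, and there are $\asymp\log t$ such ranges. Theorem \ref{main} is proved.\qed

\section{Space-time estimates}\label{s5}

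\begin{proof}[Proof of Theorem \ref{stri}]
Decompose the kernel of $U(t)$ as in Section \ref{red}. By Lemma \ref{low}, its low-frequency part is $O(t^{-3/2})$ in $l^\infty$. By Proposition \ref{key}(a), so is each block. Interpolating with $l^2$ and summing the blocks by \eqref{LP}, we obtain
\begin{equation}\label{nolog}
\|U(t)f\|_r\lesssim(1+|t|)^{-3(\frac12-\frac1r)}\|f\|_{r'},\qquad2\le r<\infty.
\end{equation}
For bounded $t$ this follows from unitarity, and for negative $t$ from conjugation.

We use the abstract theorem of Keel and Tao \cite[Theorem 10.1]{KT}. It assumes that $U(t)$ is uniformly bounded on $B_0=l^2$ and that $U(t)U(s)^*$ maps $B_1$ to $B_1^*$ with norm $O(|t-s|^{-\sigma})$. For $\sigma>1$, it gives the homogeneous and retarded estimates in the spaces $L_t^qB_\theta^*$, where $B_\theta=(B_0,B_1)_{\theta,2}$ and $q=2/(\sigma\theta)\ge2$. By \eqref{nolog} we may take $B_1=l^{8/7}$ and $\sigma=\frac98$. Then $B_\theta^*=l^{r,2}\subset l^r$ with $\frac12-\frac1r=\frac{3\theta}8$. This covers all pairs with equality in \eqref{adm}. The other pairs follow because the spaces $l^r$ increase with $r$.

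Conversely, $\omega(\xi^*+y)$ is affine in $y$ up to $O((\sum y_j)^2+|y|^3)$. Let $\hat f(\xi^*+y)$ be the indicator function of $\{|y|\le\delta,\ |\sum y_j|\le\delta^{3/2}\}$, a set of measure $\asymp\delta^{9/2}$. For $|t|\le c\delta^{-3}$ we have $|U(t)f|\gtrsim\delta^{9/2}$ at $\gtrsim\delta^{-9/2}$ lattice points. The Strichartz estimate therefore implies $\delta^{\frac92(1-\frac1r)-\frac3q}\lesssim\delta^{9/4}$. Letting $\delta\to0$ gives \eqref{adm}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACK} G. I. Arkhipov, V. N. Chubarikov and A. A. Karatsuba, \emph{Trigonometric sums in number theory and analysis}, de Gruyter, 2004.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.
\bibitem{BCH4} C. Bi, J. Cheng and B. Hua, \emph{The wave equation on lattices and oscillatory integrals}, arXiv:2312.04130.
\bibitem{BCH5} C. Bi, J. Cheng and B. Hua, \emph{Sharp dispersive estimates for the wave equation on the 5-dimensional lattice graph}, arXiv:2406.00949.
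\bibitem{BG17} V. Borovyk and M. Goldberg, \emph{The Klein--Gordon equation on $\Z^2$ and the quantum harmonic lattice}, J. Math. Pures Appl. 107 (2017), 667--696.
\bibitem{Bo} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris 301 (1985), 499--502.
\bibitem{Chen} Y. Chen, \emph{Uniform resolvent estimates for the discrete Schr\"odinger operator in higher dimensions}, arXiv:2608.25458.
\bibitem{Cheng} J. Cheng, \emph{Sharp decay estimates for the discrete fourth-order Schr\"odinger equation}, arXiv:2609.37300.
\bibitem{CI21} J.-C. Cuenin and I. A. Ikromov, \emph{Sharp time decay estimates for the discrete Klein--Gordon equation}, Nonlinearity 34 (2021), 7938--7962.
\bibitem{Gra} L. Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.
\bibitem{Gr} P. T. Gressman, \emph{Damping oscillatory integrals by the Hessian determinant via Schr\"odinger}, arXiv:1411.4680.
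\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.
\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991), 33--69.
\bibitem{MP10} A. Mielke and C. Patz, \emph{Dispersive stability of infinite-dimensional Hamiltonian systems on lattices}, Appl. Anal. 89 (2010), 1493--1512.
\bibitem{S98} P. Schultz, \emph{The wave equation on the lattice in two and three dimensions}, Comm. Pure Appl. Math. 51 (1998), 663--695.
\bibitem{SK05} A. Stefanov and P. G. Kevrekidis, \emph{Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations}, Nonlinearity 18 (2005), 1841--1857.
\bibitem{St} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.
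\bibitem{To} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81 (1975), 477--478.
\bibitem{YZ} Z. You and X. Zhan, \emph{Sharp dispersive estimates for wave equation on lattice graphs with high dimension}, arXiv:2609.05930.
\end{thebibliography}

\end{document}
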